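\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rpos}{\mathbb{R}_{\ge 0}}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Max}{\mathcal{M}}
\newcommand{\Prop}{\mathsf{P}}

\title{Metric Interval Temporal Logic within Three Obligations of the Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouyer, Srivathsan and Vishwanath have shown that the models of a Metric Interval Temporal Logic (MITL) formula can be recognised while storing a bounded number of timed obligations. Their bound is read off the syntax, and it can be exponentially larger than what the formula needs. We replace it by a semantic bound.

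Let $\opt(\varphi)$ be the least number of real values that a non-deterministic finite-state system with clocks and timers must store in order to recognise the models of $\varphi$. We give an algorithm that constructs, for every MITL formula $\varphi$, such a system with at most $\opt(\varphi)+3$ obligations, each consisting of one waiting time. The constant $3$ is best possible: no algorithm can even compute a number between $\opt(\varphi)$ and $\opt(\varphi)+2$.
\end{abstract}

\section{Introduction}

Metric Temporal Logic~\cite{Koy} attaches time intervals to the operators of Linear Temporal Logic. Its satisfiability problem over infinite timed words is undecidable~\cite{OW}. Forbidding singleton intervals gives \emph{Metric Interval Temporal Logic (MITL)}, for which the problem is EXPSPACE-complete~\cite{AFH}. \emph{We use the pointwise semantics throughout.}

Decidability rests on the fact that the models of an MITL formula can be recognised with boundedly many real numbers in memory. Bouyer, Srivathsan and Vishwanath~\cite{BSV} recently gave a direct proof. They track \emph{obligations}, each with an age and a waiting time. Their main theorem bounds the number of obligations of each subformula $\psi$ by a constant $k_\psi$. For an interval with finite endpoints $l<u$, this is $2+2\lceil l/(u-l)\rceil$ for Until and $1+\lceil l/(u-l)\rceil$ for its dual.

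Such a bound can be far from what a given formula needs. Consider
\[
\G(a\to\G_{[0,N]}\neg b)\ \land\ \G(a\to\G_{[N,N+1]}\neg b).
\]
On a word with an $a$ every two time units, the reduced obligation graph of~\cite{BSV} holds about $N/2$ obligations. Yet the time of the last $a$ is all that has to be remembered. Here the saving is easy to spot. In general it may come from any interaction between subformulas, or from a way of checking the formula that does not follow its syntax at all.

In this paper, we show that all such savings can be found by an algorithm, up to an additive constant, and we determine this constant. We first define the least number $\opt(\varphi)$ of stored values, in a model that includes obligation graphs and timed automata (Section~\ref{sec:systems}). We then relax the condition $\opt(\varphi)\le k$ at a cost of three values (Section~\ref{sec:twists}). The relaxed condition is decidable, which yields \emph{a computable system for $\varphi$ with at most $\opt(\varphi)+3$ waiting times} (Theorem~\ref{thm:main} in Section~\ref{sec:symbolic}). Finally we prove that \emph{$3$ cannot be replaced by $2$} (Theorem~\ref{thm:lower} in Section~\ref{sec:lower}). Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:overview} discusses earlier work and outlines the method.

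\section{Preliminaries}\label{sec:prelim}

A \emph{timed word} over a finite alphabet $\Sigma$ is a sequence $w=(a_1,\tau_1)(a_2,\tau_2)\cdots$ with $a_i\in\Sigma$ and $0\le\tau_1\le\tau_2\le\cdots$. All our words are non-Zeno, that is, $\tau_i\to\infty$.

\smallskip\noindent\textbf{\emph{MITL.}}
Formulas are given by $\varphi::=a\mid\neg\varphi\mid\varphi\land\varphi\mid\varphi\U_I\varphi$, where $a\in\Sigma$ and $I$ is an interval with endpoints $l<u$ in $\N\cup\{\infty\}$. Let $\psi=\alpha\U_I\beta$. A position $p>i$ is a \emph{$\psi$-witness} of $i$ if $\beta$ holds at $p$ and $\alpha$ holds at all positions strictly between $i$ and $p$. This notion ignores $I$. The formula $\psi$ holds at $i$ if some $\psi$-witness of $i$ has its timestamp in $\tau_i+I$. The dual Until, $\F_I$ and $\G_I$ are derived as usual. We write $L(\varphi)$ for the set of words in which $\varphi$ holds at position $1$.

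\smallskip\noindent\textbf{\emph{Changing timestamps.}}
For $r\in\N$, \emph{row} $r$ is the interval $[r,r+1)$. A \emph{column} is a set $x+\Z$, which we often identify with $x\in[0,1)$. A \emph{timed automorphism} is an increasing bijection $g$ of $\R$ with $g(t+1)=g(t)+1$ for all $t$. A \emph{retiming} is any increasing bijection $f$ of $\Rpos$, and $f(w)$ is obtained by applying $f$ to the timestamps of $w$. We say that $f$ \emph{respects} a time $s$ if $f(s+1)=f(s)+1$. If $f$ respects every element of $\N$, we write $f_r$ for the timed automorphism that agrees with $f$ on $[r,r+1]$.

\smallskip\noindent\textbf{\emph{Known results.}}
Besides the effective closure properties of $\omega$-regular languages, we use the following.
\begin{description}
\item[(F1)] For every MITL formula $\varphi$ one can construct a B\"uchi timed automaton for $L(\varphi)$ (\cite{AFH}; see~\cite{BEG,HKMMP} for timed words).
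\item[(F2)] The monadic second-order theory of $(\R,<)$ with set quantifiers restricted to $F_\sigma$ sets is decidable~\cite{Rab}. Locally finite sets are definable there. Hence the theory of $(\Rpos,<)$ with quantifiers over points and locally finite sets is decidable.
\item[(F3)] Every first-order definable set of $\omega$-words is effectively definable with the untimed Until~\cite{GPSS}.
\end{description}

\section{Existing bounds for MITL and overview of our approach}\label{sec:overview}

\subparagraph*{The obligation approach~\cite{BSV}.}
Obligations for the same subformula are merged or removed by local rules. A node then holds at most $\sum_\psi k_\psi$ obligations, and so at most $2\sum_\psi k_\psi$ real values. Obligations for different subformulas are never merged.

\subparagraph*{Translations to automata.}
The constructions for timed words~\cite{BEG,AGGS,HKMMP} and for signals~\cite{AFH,FMNP} also allocate clocks or timers according to the syntax. Mohan and D'Souza~\cite{MD} give an inductive construction in which every inductive step uses the least possible number of clocks. This is optimality for one operator with arbitrary operands. It does not determine how many clocks a particular formula needs.

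\subparagraph*{Minimising clocks.}
For non-deterministic timed automata, minimising the number of clocks while preserving the language is undecidable~\cite{Fin}. The proof reduces from universality, which is decidable for MITL, so it does not apply here. Positive results are known for timed bisimilarity~\cite{GNA} and for deterministic target automata~\cite{BL,CLP1}. We take the use of timed automorphisms from~\cite{BL,CLP1}. We know of no earlier approximation result for non-deterministic targets.

\subparagraph*{Our approach.}
Among the systems that store $k$ values and accept only models of $\varphi$, there is a computable one, $\Max_k$, with the largest language. It is obtained by untiming and complementing, as in synthesis and separability with fixed resources~\cite{DM,CLP2}. The difficulty is to test whether $\Max_k$ accepts \emph{all} models. Whether a model can be checked cheaply may depend on how unboundedly many events of one row interleave with those of the next, and such interleavings can encode computations.

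We therefore allow the word to be \emph{twisted}: from time to time, the relation between two consecutive rows is forgotten on one interval of columns. If the interval is well chosen, three extra values suffice to certify that the formula does not notice. By forgetting different intervals at different times, we cut through all columns within a bounded number of rows. The word then falls apart into pieces of bounded duration, which monadic second-order logic can handle.

\section{Obligation systems}\label{sec:systems}

We count stored real numbers, since an obligation could otherwise be made to hold arbitrarily many of them. It is convenient to store them as absolute \emph{dates}. At time $t$, an age $x$ is the date $t-x$, and a waiting time $v$ is the date $t+v$.

\begin{definition}[Obligation system]
An \emph{obligation system} has finitely many states, each with an arity, an initial state of arity $0$, a generalised B\"uchi condition on states, and finitely many rules. A \emph{node} $(q,\bar s)$ is a state with a tuple of real dates of that arity. A rule has a source $q$, a target $q'$, a label in $\Sigma\cup\{\varepsilon\}$ and a guard. It allows a step from $(q,\bar s)$ to $(q',\bar s')$ at time $t$ if the guard holds. A guard is a Boolean combination of
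\begin{itemize}
\item constraints $z-z'\le c$, with $c\in\Z$ and $z,z'$ among $t$ and the entries of $\bar s$ and $\bar s'$;
\item the test that no time has elapsed since the previous step (or since time $0$, for the first step).
\end{itemize}
A run is an infinite sequence of steps from the initial state, at non-decreasing divergent times, with infinitely many labels in $\Sigma$. Its word is obtained by dropping the \emph{silent} steps, those labelled $\varepsilon$. The \emph{width} of the system is its largest arity. We write $\opt(\varphi)$ for the least width of a system with language $L(\varphi)$.
\end{definition}

\begin{example}
A timed automaton with $k$ clocks is a system of width $k$, even with silent transitions or diagonal guards. Guards need not determine the new dates, so timers can be guessed. The reduced obligation graph of~\cite{BSV} is a system with at most two dates per obligation. For instance, its test on the sum of an age and a waiting time is a constraint on a difference of dates. The main theorem of~\cite{BSV} thus gives $\opt(\varphi)\le 2\sum_\psi k_\psi$.
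\end{example}

A system is \emph{bounded} if, for a given constant $D$, its dates stay within distance $D$ of the current time at all times. A timed automaton can be made bounded by silently dropping clocks that exceed its largest constant. In a bounded system there are finitely many pairs of a node and a current time up to timed automorphisms, and this equivalence is a time-abstract bisimulation. Divergence of time can be checked with one more date. So the region construction~\cite{AD} applies:
\begin{description}
\item[(F4)] The sequences of rules of the accepting runs of a bounded system form an effectively $\omega$-regular set.
\end{description}

We now keep from a run only the columns that it stores. Fix an MITL formula $\varphi$.

\begin{definition}[Traces and deformations]
A \emph{trace} is a sequence $\rho=(a_p,t_p,C_p)_{p\ge1}$, with labels and times as in a run, where each $C_p$ is a union of finitely many columns. We put $t_0=0$ and $C_0=\emptyset$. Its \emph{width} is the largest number of columns in a set $C_p$. A \emph{deformation} of $\rho$ is a trace $(a_p,g_p(t_p),g_p(C_p))_{p\ge1}$ that has zero delays at the same places as $\rho$, where the $g_p$ are timed automorphisms with $g_p=g_{p+1}$ on $C_p$. The trace $\rho$ is \emph{safe} if the words of all its deformations belong to $L(\varphi)$.
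\end{definition}

The trace of a run has as $C_p$ the columns of the dates stored after step $p$. Guards are invariant under timed automorphisms. Hence \emph{every deformation of the trace of an accepting run is again the trace of an accepting run}. Note also that a safe trace stays safe if we insert \emph{idle} steps, that is, silent steps that leave the columns unchanged.

\begin{theorem}\label{thm:max}
For every $k$ one can construct a bounded system $\Max_k$ of width at most $k$ that accepts exactly the words of safe traces of width at most $k$. It stores only waiting times in $[0,1]$. Moreover, $\opt(\varphi)\le k$ iff $L(\Max_k)=L(\varphi)$.
\end{theorem}

\section{Twisting a word}\label{sec:twists}

Let $n\ge1$ bound the number of Until subformulas of $\varphi$, and let $M\ge1$ bound its finite constants. Put
\[
H=nM,\qquad V=(1+2n2^n)^H,\qquad T=V(H+1).
\]
Seen from an earlier row, only the first and the last witness in a row matter. This observation goes back to~\cite{AFH}, and we use it in the following form.

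\begin{definition}[Critical positions]
Let $\psi=\alpha\U_I\beta$ be a subformula and $B$ a block of consecutive positions. A \emph{$\psi$-entry} of $B$ is a position of $B$ where $\beta$ holds and such that $\alpha$ holds at all earlier positions of $B$. Given a word $w$ and a retiming $f$, \emph{row $r$ of $f(w)$} means the interval $f([r,r+1))$, or the block of positions in it. The first and the last $\psi$-entry of each row, evaluated in $f(w)$, are \emph{$\psi$-critical}. So are their timestamps.
\end{definition}

Which positions are critical depends on $f$. The next lemma shows that three values at a time suffice to keep all of them out of a chosen interval of columns.

\begin{lemma}\label{lem:shield}
For every word $w$ and row $r$, finitely many points cut $(0,1)$ into at most $V$ open intervals, the \emph{cells} of row $r$, such that every cell $J$ has a \emph{shield} $R\subseteq[r,r+H]$ with the following properties.
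\begin{enumerate}
\item $R$ contains the endpoints of $r+J$, and it has at most three elements in each half-open unit interval.
\item If a retiming $f$ respects all elements of $R$ and $1\le j\le M$, then $f(r+J)+j$ lies in row $r+j$ of $f(w)$ and contains no critical timestamp of $f(w)$.
\end{enumerate}
\end{lemma}

To stay within three values, we shield one cell at a time.

\begin{definition}[Schedules and twists]
\emph{Epoch} $e$ consists of the rows $eT,\dots,(e+1)T-1$. A \emph{staircase} in this epoch is given by columns $0=x_0<\dots<x_m=1$ and distinct rows $r_1,\dots,r_m$ of the epoch, all multiples of $H+1$. Its \emph{joints} are the intervals $(r_j+x_{j-1},\,r_j+x_j)$. A \emph{schedule} consists of one staircase in each epoch. A \emph{twist} of the schedule is a retiming that respects all times outside the joints.
\end{definition}

The cells change from row to row. The moving-knife argument for dividing a cake~\cite{DS} shows that they can nevertheless be combined into staircases.

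\begin{lemma}\label{lem:knife}
Every word has a schedule in which each joint is contained in $r+J$ for a cell $J$ of its row $r$.
\end{lemma}

We can now state the relaxed form of $\opt(\varphi)\le k$. It does not mention cells or shields.
\begin{quote}
$\Prop_k$: for every word $w$ and every schedule, if $h(w)\in L(\varphi)$ for some twist $h$, then $h'(w)\in L(\Max_k)$ for some twist $h'$.
\end{quote}

\begin{theorem}\label{thm:relax}
If $\opt(\varphi)\le k$, then $\Prop_k$ holds. If $\Prop_k$ holds, then $\opt(\varphi)\le k+3$.
\end{theorem}

\section{Symbolic computation}\label{sec:symbolic}

The goal of this section is to decide $\Prop_k$. A system may guess unboundedly many dates in one time unit, so we first replace its runs by simpler objects.

\begin{definition}[Links and patterns]
A \emph{link set} is a locally finite set $S$ with $\N\subseteq S\subseteq\Rpos$. List the timestamps of a word $w$ and the elements of $S\cup(S+1)$ in increasing order, without repetition. For each listed time, write a symbol telling which of $\N$, $S$ and $S+1$ contain it, followed by the letters of $w$ with that timestamp. This $\omega$-word is the \emph{pattern} of $(w,S)$.
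\end{definition}

\begin{lemma}\label{lem:links}
For a bounded system $\Sys$ of width $k$ one can construct an $\omega$-regular set $\mathcal P$ such that $w\in L(\Sys)$ iff the pattern of $(w,S)$ is in $\mathcal P$ for some link set $S$. Every such $S$ has at most $k+2$ elements in each half-open unit interval.
\end{lemma}

Two consecutive staircases enclose boundedly many rows. We stack these rows into one unit interval, as is done in time-bounded verification~\cite{ORW}. Up to twists, consecutive stacks are related only through finitely many marked points. This allows us to apply (F2).

\begin{theorem}\label{thm:decide}
Given $\varphi$ and $k$, it is decidable whether $\Prop_k$ holds.
\end{theorem}

\begin{theorem}[Main theorem]\label{thm:main}
There is an algorithm that, given an MITL formula $\varphi$, constructs an obligation system with language $L(\varphi)$ in which every node holds at most $\opt(\varphi)+3$ values. All of them are waiting times in $[0,1]$.
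\end{theorem}
\begin{proof}
Using Theorem~\ref{thm:decide}, search for the least $k$ such that $\Prop_k$ holds. By Theorem~\ref{thm:relax} the search ends, and $k\le\opt(\varphi)\le k+3$. Output $\Max_{k+3}$, whose language is $L(\varphi)$ by Theorem~\ref{thm:max}.
\end{proof}

A timed automaton with silent transitions can guess a link set and check the pattern. It needs one clock for each element of $S$ in the last time unit, and one clock to detect zero delays. Applying Lemma~\ref{lem:links} to the system of Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
For every MITL formula one can construct an equivalent timed automaton with silent transitions whose number of clocks exceeds the minimum by at most $6$.
\end{corollary}

\section{Three extra obligations are necessary}\label{sec:lower}

We reduce from the halting problem. The formula describes a sequence of rounds, each containing one step of a Turing machine. It does not require that consecutive rounds fit together. Checking the formula needs three additional values in one round, and any round will do. A round that does not fit its predecessor saves exactly three values. So only a faultless halting computation is expensive. The notation of this section is independent of Section~\ref{sec:twists}.

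\subparagraph*{Configurations.}
Fix a Turing machine with an undecidable halting problem and a non-halting initial state, and let $x$ be an input. We write a configuration as a word whose $i$-th symbol is tagged with $i\bmod4$, and whose last symbol, and no other, is an end symbol. A \emph{step word} has an input track and an output track, which are consecutive configurations of equal length. Prefix each track with two fixed dummy symbols tagged $3$ and $0$. When the letters have timestamps, the \emph{value} of a track at time $s\in\R$ is the pair of its last two symbols up to time $s$. Two values \emph{clash} unless they are equal or the second symbol of one is the first symbol of the other. Let $e$ be the number of ordered clashing pairs, and put
\[
K=4e+9,\qquad b=4e+12,\qquad \ell=4K+16.
\]

\subparagraph*{Rounds.}
A word is \emph{well-shaped} if its timestamps increase strictly and it consists of rounds $1,\dots,m$, with $m\ge1$, followed by $\#^\omega$. Round $n$ has the form
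\[
X_n\ \ \mathsf p_1\cdots\mathsf p_b\ \ (\mathsf d_1\cdots\mathsf d_\ell)^+\ \ \mathsf c_1\mathsf c_2\mathsf c_3\mathsf c_4\ \ \mathsf q_1\cdots\mathsf q_b ,
\]
where $X_n$ is a step word. The input of $X_1$ is an initial configuration for $x$, of any length, and the output of $X_m$ is halting. Letters also carry the parity of their round.

The letters $\mathsf d_j$ are called \emph{markers}. The following markers of a round are \emph{active}: the last $\ell$, and for all $i,j$ the first $\mathsf d_j$ that occurs at most $1$ time unit before $\mathsf c_i$, if there is one.

\subparagraph*{Slots.}
A \emph{slot} of round $n\ge2$ is a triple $\xi=(n,\gamma,\gamma')$ where $\gamma$ and $\gamma'$ clash. Put
\begin{align*}
A_\xi&=\{s\in\R\mid\text{the output track of $X_{n-1}$ has value $\gamma$ at time $s-4$}\},\\
B_\xi&=\{s\in\R\mid\text{the input track of $X_n$ has value $\gamma'$ at time $s-1$}\}.
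\end{align*}
The timestamps of the active markers of round $n$ cut $\R$ into intervals, each cut point going to the interval on its right. The slot is \emph{mixed} if one of these intervals meets both $A_\xi$ and $B_\xi$. It is \emph{faulty} if $A_\xi\cap B_\xi\ne\emptyset$. A faulty slot is mixed, wherever the markers are.

\subparagraph*{Bits.}
\emph{Bit} $j$ of a round is $1$ if $\mathsf q_j$ occurs at most $2$ time units after $\mathsf p_j$, and $0$ otherwise. Round $n$ has four \emph{padding bits} for each clashing pair $(\gamma,\gamma')$. Three belong to the slot $(n,\gamma,\gamma')$ and one to the slot $(n+1,\gamma,\gamma')$, if these slots exist. The other twelve bits form four \emph{digits}, each the conjunction of three bits. The digits encode two numbers $y_n,z_n\in\Z/4\Z$ in the code $0=11$, $1=10$, $2=00$, $3=01$. The \emph{chain condition} is
\[
y_1=z_m=0\qquad\text{and}\qquad y_{n+1}-z_n\in\{0,1\}\ \text{ for all } n<m.
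\]

The formula $\varphi_x$ says that the word is well-shaped and that one of the following holds:
\begin{enumerate}
\item[(i)] all padding bits are $1$ and the chain condition holds;
\item[(ii)] some padding bit is $0$, and all padding bits that are $0$ belong to one mixed slot.
\end{enumerate}

\begin{theorem}\label{thm:lower}
The MITL formula $\varphi_x$ can be computed from $x$. If the machine does not halt on $x$, then $\opt(\varphi_x)\le K$. If it halts, then $\opt(\varphi_x)\ge K+3$. Hence no algorithm computes, for every MITL formula $\varphi$, a number between $\opt(\varphi)$ and $\opt(\varphi)+2$.
\end{theorem}

\section{Conclusion}

We have replaced the syntactic bound on the obligations of an MITL formula by the bound $\opt(\varphi)+3$, and shown that no algorithm achieves a smaller additive constant. The result concerns the number of stored real values. Our algorithm is expensive and its output may have many control states, so it does not speed up satisfiability checking. We leave open whether an additive constant is also possible for MITL with past operators, and for timed automata without silent transitions.

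\appendix

\section{Appendix for Section~\ref{sec:systems}}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Call a trace \emph{normal} if $C_p\cap(t_p,t_{p+1})=\emptyset$ for all $p$. Inserting idle steps makes any trace normal. Represent each column of $C_p$ by its date in $(t_p,t_p+1]$, and sort these dates. In a normal trace, all dates before and after step $p$ then lie in $[t_p,t_p+1]$. The \emph{type} of the step records its label, whether its delay is zero, and the order, with ties, of these dates together with $t_p$ and $t_p+1$. For width at most $k$ there are finitely many types. With one rule per type we get a bounded system whose runs are exactly the normal traces of width at most $k$.

A deformation of a normal trace is normal and has the same types. Conversely, two normal traces with the same types are deformations of each other: define $g_p$ on $[t_p,t_p+1]$ by interpolating between corresponding dates. So a normal trace is unsafe iff its sequence of types is that of a normal trace whose word violates $\varphi$. These sequences form an effectively $\omega$-regular set, by (F4) applied to the product with a timed automaton for $\neg\varphi$. Let $\Max_k$ produce a normal trace and run a B\"uchi automaton for the complement of this set on its types.

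The word of a safe trace is in $L(\varphi)$, so $L(\Max_k)\subseteq L(\varphi)$. Equality gives $\opt(\varphi)\le k$. Conversely, if a system of width at most $k$ has language $L(\varphi)$, then the traces of its accepting runs are safe, and equality holds.
\end{proof}

\section{Appendix for Section~\ref{sec:twists}}

\begin{lemma}\label{lem:slide}
In $f(w)$, let $i$ be a position, and let $G$ be an open interval inside a later row that contains no $\psi$-critical timestamp. Let $W$ be an interval with one endpoint in $G$ and the other outside that row. Moving the first endpoint within $G$ does not change whether $W$ contains the timestamp of a $\psi$-witness of $i$.
\end{lemma}
\begin{proof}
This is clear if no witness lies in $G$. Otherwise the witnesses of $i$ in that row are exactly its $\psi$-entries. The first entry lies before $G$ and the last one lies after $G$. If we move the upper endpoint, $W$ always contains the first entry. If we move the lower endpoint, it always contains the last.
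\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shield}]
Let $B$ be a block inside a row of $w$, and let $v$ assign a bit $v_\chi$ to each Until subformula $\chi$. The \emph{$v$-evaluation} of subformulas on $B$ is defined by induction. Letters and Boolean connectives are treated as usual. A formula $\chi=\alpha\U_I\beta$ is true at $i$ if $i$ has a $\chi$-witness in $B$ with timestamp in $\tau_i+I$, or if $v_\chi=1$ and $\alpha$ is true at all positions of $B$ after $i$.

\subparagraph*{Cells.}
We define families $\mathcal E_{H+1},\dots,\mathcal E_1$ of open intervals, starting from $\mathcal E_{H+1}=\{(0,1)\}$. For each $J'\in\mathcal E_{j+1}$, let $B$ be the block of positions of $w$ with timestamp in $r+j+J'$. Cut $J'$ at the columns of the first and last $\psi$-entries of $B$ under the $v$-evaluation, for all $\psi$ and $v$. This makes at most $2n2^n$ cuts. The resulting intervals form $\mathcal E_j$. The cells are the members of $\mathcal E_1$, so there are at most $V$ of them.

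\subparagraph*{Shields.}
For a cell $J$, let $J=J_1\subseteq J_2\subseteq\dots\subseteq J_{H+1}$ with $J_j\in\mathcal E_j$. Let $R$ consist of the endpoints of the intervals $r+j-1+J_j$ for $1\le j\le H$. The right endpoints are at least $1$ apart, and the left endpoints lie in distinct rows. A half-open unit interval thus contains at most one of the former and two of the latter. This proves property~1.

Let $f$ respect all elements of $R$, and put $F_j=f(r+j+J_j)$. This interval lies in row $r+j$ of $f(w)$. For $0\le j<H$ we have $f(r+j+J_{j+1})+1=F_{j+1}$. As the intervals $J_j$ increase,
\begin{equation}\label{eq:nest}
f(r+j+J_{j+1})+c\ \subseteq\ F_{j+c}\qquad\text{for integers $c\ge1$ with $j+c\le H$.}
\end{equation}
Property~2 follows from the case $j=0$ of~\eqref{eq:nest} and the following claim.
\begin{quote}
If $\psi$ has Until-depth $d$ and $1\le j\le(n-d+1)M$, then $F_j$ contains no $\psi$-critical timestamp of $f(w)$.
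\end{quote}
We prove it by induction on $d$. Let $B$ be the block of positions with timestamp in $r+j+J_{j+1}$ in $w$. We may assume that it is non-empty, with last position $i^*$.

Let $\chi$ be an Until subformula strictly inside $\psi$, with interval $I$. Its depth is smaller than $d$, so $j+M\le H$, and $F_{j+1},\dots,F_{j+M}$ contain no $\chi$-critical timestamp. For $i\in B$, consider the statement that $i^*$ has a $\chi$-witness in $f(w)$ with timestamp in $f(\tau_i)+I$. A finite endpoint $f(\tau_i)+c$ of this interval with $c\ge1$ lies in $F_{j+c}$, by~\eqref{eq:nest}. An endpoint with $c=0$ lies strictly before all positions after $B$. By Lemma~\ref{lem:slide}, applied to one endpoint at a time, the statement does not depend on $i$. Let $v_\chi$ be its truth value. Also, by~\eqref{eq:nest}, positions of $B$ are less than $1$ apart in $f(w)$. So their distances belong to $I$ in $f(w)$ iff they do in $w$.

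It follows that the truth values in $f(w)$ of the operands of $\psi$ on $B$ are given by a $v$-evaluation. A $\psi$-critical position that lies in $B$ is the first or the last $\psi$-entry of $B$. Its column in $w$ is therefore one of the cuts of $J_{j+1}$, and so it is not in $J_j$. Positions outside $B$ do not lie in $F_j$ either.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:knife}]
An epoch has $V$ rows that are multiples of $H+1$. Call the right endpoints of the cells of a row its \emph{cuts}. A row has at most $V$ cuts, and the last one is $1$. Given $x_{j-1}<1$, consider the first cut after $x_{j-1}$ in each unused row. Let $x_j$ be the largest of these, and let $r_j$ be a row that attains it. Then $(x_{j-1},x_j)$ lies in a cell of $r_j$, and each row considered has a cut in $(x_{j-1},x_j]$. If the process reaches step $V$, then $r_V$ has $V$ cuts in $(0,x_V]$, so $x_V=1$.
\end{proof}

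\begin{proof}[Proof of Theorem~\ref{thm:relax}]
The first statement follows from Theorem~\ref{thm:max}, with $h'=h$. For the second, assume $\Prop_k$ and let $w\in L(\varphi)$. By Theorem~\ref{thm:max} it suffices to find a safe trace of width at most $k+3$ with word $w$.

Take the schedule of Lemma~\ref{lem:knife}. Below, $r$ ranges over the rows that contain a joint, $J_r$ is the corresponding cell, and $R_r$ is its shield. Put $R=\bigcup_r R_r$. These rows are at least $H+1$ apart, so $R$ has at most three elements in each half-open unit interval. The identity is a twist. So $\Prop_k$ gives a twist $h$ and a safe trace $\tilde\rho=(a_p,h(t_p),\tilde C_p)_p$ of width at most $k$ with word $h(w)$. After inserting idle steps, we may assume that every element of $R\cup(R+1)$ is some $t_p$, and that for each $r$ there is a step $p_r$ with $t_{p_r}=r+1$.

\subparagraph*{The trace for $w$.}
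Put $\eta_p=h_0$ before the first of the steps $p_r$. From step $p_r$ until just before the next such step, put $\eta_p=h_{r+1}$. Then $\eta_p(t_p)=h(t_p)$. The map $\eta_{p-1}^{-1}\eta_p$ is the identity unless $p=p_r$ for some $r$, and in that case it is the identity outside $J_r+\Z$. Define
\[
\rho=(a_p,t_p,C_p)_p,\qquad C_p=\eta_p^{-1}(\tilde C_p)\ \cup\ \bigl((R\cap(t_p-1,t_p])+\Z\bigr).
\]
This trace has word $w$ and width at most $k+3$.

Consider a deformation of $\rho$, given by maps $g_p$. Choose a retiming $f$ with $f(t_p)=g_p(t_p)$ for all $p$. We must show that $f(w)\in L(\varphi)$. The column of each $s\in R$ is stored from time $s$ to time $s+1$, so $f$ respects $s$. Put $G_r=f(r+J_r)$. Each endpoint of $r+J_r$ lies in $R$, and it is either an integer or stored until after step $p_r$. Hence $g_{p_r}(r+J_r)=G_r$.

\subparagraph*{A deformation of $\tilde\rho$.}
Let $\pi_0$ be the identity, and put
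\[
\pi_p=\pi_{p-1}\,g_p\,\eta_{p-1}^{-1}\,\eta_p\,g_p^{-1},\qquad
\tilde g_p=\pi_p\,g_p\,\eta_p^{-1}=\pi_{p-1}\,g_p\,\eta_{p-1}^{-1}.
\]
Since $g_p=g_{p+1}$ on $\eta_p^{-1}(\tilde C_p)$, we have $\tilde g_p=\tilde g_{p+1}$ on $\tilde C_p$. The map $\pi_{p-1}^{-1}\pi_p$ is the identity unless $p=p_r$. In that case it is the identity outside $G_r+\Z$, and it fixes $f(t_p)$. So setting $\pi=\pi_p$ on $[f(t_p),f(t_{p+1})]$ defines a continuous increasing map $\pi$.

The part of $G_r+\Z$ in the unit interval that ends at $f(r+1)$ is $G_r$. Hence $\pi(t+1)=\pi(t)+1$ for all $t\notin\bigcup_rG_r$. In particular $\pi$ is unbounded, so it is a retiming. As $\tilde g_p(h(t_p))=\pi(f(t_p))$, the maps $\tilde g_p$ define a deformation of $\tilde\rho$ with word $\pi(f(w))$. Thus $\pi(f(w))\in L(\varphi)$.

\subparagraph*{The formula does not notice $\pi$.}
We show by induction that every subformula holds at the same positions in $f(w)$ and in $\pi(f(w))$. Let $\psi=\alpha\U_I\beta$, and let $i$ be a position with timestamp $t$ in $f(w)$. By induction, $i$ has the same $\psi$-witnesses in both words. In terms of the timestamps of $f(w)$, we must show that $t+I$ contains a witness iff $\pi^{-1}(\pi(t)+I)$ does.

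If none of $t,t+1,\dots,t+M-1$ lies in any $G_r$, the two intervals are equal. Otherwise let $c_0$ be least such that $t+c_0\in G_r$ for some $r$. For an endpoint $c\le c_0$ of $I$, the corresponding endpoints of the two intervals coincide, and they lie before row $r+1$ of $f(w)$. For an endpoint $c=c_0+j$ with $1\le j\le M$, both lie in $G_r+j$. Indeed, $\pi$ respects the endpoints of $G_r,\dots,G_r+j-1$, so $\pi(G_r+j)=\pi(G_r)+j$. By Lemma~\ref{lem:shield}, $G_r+j$ lies in row $r+j$ of $f(w)$ and contains no critical timestamp. Lemma~\ref{lem:slide}, applied to one endpoint at a time, completes the induction. Hence $f(w)\in L(\varphi)$, and $\rho$ is safe.
\end{proof}

\section{Appendix for Section~\ref{sec:symbolic}}

\begin{proof}[Proof of Lemma~\ref{lem:links}]
A \emph{gap} of a link set $S$ is an open interval $G=(s,s')$ between consecutive elements. Say that $S$ \emph{fits} a trace if for each gap there is an index $p=\iota(G)$ with
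\[
t_p\le s+1,\qquad s'\le t_{p+1},\qquad C_p\cap G=\emptyset .
\]

\subparagraph*{A sparse link set fits.}
Take a trace of width at most $k$. Start with $0\in S$. Given $s\in S$, let the next element be the maximum, over the finitely many $p$ with $t_p\le s+1$, of
\[
\min\bigl(\{t_{p+1}\}\cup\{y\in C_p\cup\Z\mid y>s\}\bigr).
\]
This is larger than $s$, skips no integer, and gives a gap as required. Let $s_1<\dots<s_m<s_1+1$ be consecutive elements, and choose $p$ with $t_p\le s_1+1<t_{p+1}$. This $p$ takes part in the maximum for every $s_j$. So for $j<m$ the interval $(s_j,s_{j+1}]$ meets $C_p\cup\Z$, and $m\le k+2$. In particular $S$ is locally finite.

\subparagraph*{Retimings give deformations.}
Let $S$ fit a trace with word $w$, and let $f$ respect all elements of $S$. We show that $f(w)$ is the word of a deformation. For a gap $G$ in row $r$, the map $f_r^{-1}f_{r+1}$ fixes the endpoints of $G$. Let $\sigma_G$ agree with it on $G+\Z$ and be the identity elsewhere. In the products below, earlier gaps stand to the left. We have $f_r=f_0\prod_{G\subseteq[0,r]}\sigma_G$, and we define
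\[
g_p=f_0\prod_{\iota(G)<p}\sigma_G .
\]
This product contains all gaps with $\inf G<t_p-1$, followed by some gaps inside $[t_p-1,t_p]$. The factors of the second kind fix $t_p$. The same description applies to $f_{\lfloor t_p\rfloor}$, so $g_p(t_p)=f(t_p)$.

Suppose that $\iota(G)=p$, and that $G'$ is a later gap with $\iota(G')<p$. Then $\sup G'\le t_p\le\inf G+1$, so $\sigma_G$ and $\sigma_{G'}$ have disjoint supports and commute. Hence $g_{p+1}=g_p\prod_{\iota(G)=p}\sigma_G$, which agrees with $g_p$ on $C_p$.

\subparagraph*{The set $\mathcal P$.}
Let $\mathcal P$ consist of the patterns of the pairs $(w,S)$ such that $S$ fits the trace of an accepting run on $w$ and has at most $k+2$ elements in each half-open unit interval. A bounded system can simulate $\Sys$, guess $S$, keep the elements of $S$ from the last time unit as extra dates, and make a step for each symbol of the pattern. For each gap $(s,s')$ it checks, at some moment of $[s',s+1]$, that the columns stored by $\Sys$ miss the gap. This is a finite guard, since $\Sys$ is bounded. By (F4), $\mathcal P$ is effectively $\omega$-regular.

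Every accepted word has a pattern in $\mathcal P$. Conversely, let $(w',S')$ have the same pattern as such a pair $(w,S)$. Interpolating between the listed times gives a retiming $f$ with $f(w)=w'$. It maps the $j$-th elements of $S$ and of $S+1$ to those of $S'$ and of $S'+1$. So it respects all elements of $S$. Therefore $w'$ is accepted, and $S'$ satisfies the same bound as $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
Both $L(\varphi)$ and $L(\Max_k)$ are languages of bounded systems. Let $\Sys$ be either system, let $\kappa$ be its width, and let $\mathcal P$ be given by Lemma~\ref{lem:links}. Let $Y$ be the union of the joints of a schedule.

\subparagraph*{Eliminating the twist.}
Some twist $h$ satisfies $h(w)\in L(\Sys)$ iff there are locally finite sets $A\supseteq\N$ and $A'\subseteq[1,\infty)$ such that
\begin{itemize}
\item for $t\notin Y$, we have $t\in A$ iff $t+1\in A'$;
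\item for each joint $G$, we have $|A\cap G|=|A'\cap(G+1)|\le\kappa+2$;
\item the pattern of $w$, with $A$ and $A'$ in place of $S$ and $S+1$, is in $\mathcal P$.
\end{itemize}
Given $h$ and $S$, take $A=h^{-1}(S)$ and $A'=h^{-1}(S+1)$. Conversely, build $h$ row by row. On $G+1$ it may be any increasing bijection onto $h(G)+1$, and we choose one that maps $A'\cap(G+1)$ onto $h(A\cap G)+1$. Then take $S=h(A)$.

The letters of $w$ at one timestamp form a finite word. It matters only through the pairs of states that it connects in B\"uchi automata for the two sets $\mathcal P$, with or without visiting an accepting state. So we may restrict these words to a computable finite set of representatives. Then $w$ is a tuple of locally finite sets, and so is a run of a B\"uchi automaton on a pattern. Consequently there is one sentence, with quantifiers over points and locally finite sets, such that $\Prop_k$ holds iff for every schedule the sentence is true in
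\[
\mathfrak T=\bigl(\Rpos,\ <,\ \N,\ Y,\ \{(t,t+1)\mid t\notin Y\}\bigr).
\]
Note that $G+1$ is definable here, since the endpoints of a joint $G$ are not in $Y$.

\subparagraph*{Stacking.}
Let $\hat Y$ be $Y$ together with the left endpoints of the joints. Each column meets $\hat Y$ exactly once in each epoch. The \emph{level} of a time $t=r+x$, with $r\in\N$ and $x\in[0,1)$, is the number $e$ of rows $r'<r$ with $r'+x\in\hat Y$. Then $t$ lies in epoch $e-1$ or $e$. We code $t$ by
\[
(e+x,\ r-eT)\ \in\ \Rpos\times\{-T,\dots,T-1\}.
\]
Locally finite sets of times become $2T$-tuples of locally finite sets. We record the $j$-th joint of epoch $e$ by an \emph{upper mark} at $e+x_{j-1}$ and a \emph{lower mark} at $e+1+x_{j-1}$. Both carry the label $(j,\,r_j-eT)$, which ranges over a finite set.

The structure $\mathfrak T$ is first-order definable from the order, $\N$ and the marks, as follows.
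\begin{itemize}
\item The last upper and lower marks at or before $y$ determine whether $(y,i)$ is a code, and whether it codes a point of $\hat Y$. Left endpoints of joints sit at upper marks, and integers have $y\in\N$.
\item For $t\notin\hat Y$, adding $1$ maps $(y,i)$ to $(y,i+1)$. For the left endpoint of a joint it maps $(y,i)$ to $(y',i+1-T)$, where $y'$ is the lower mark with the same label in the next unit interval.
\item Codes of one level are ordered by $i$ and then by $y$. For codes $(y,i)$ and $(y',i')$ of levels $e$ and $e+1$, compare $i$ with $i'+T$. If these are equal, the two columns belong to different joints of epoch $e$, and the labels of the marks give their order. Codes whose levels differ by more than $1$ are ordered by level.
\end{itemize}

It remains to quantify over schedules. Replace $\N$ by any unbounded locally finite set containing $0$, which cuts $\Rpos$ into intervals. Require that the upper marks of each interval start at its left end and carry the labels of a staircase. Require that the lower marks of the next interval start at its left end and carry the same sequence of labels, and that the first interval has no lower marks. These conditions are definable. Any sets that satisfy them are mapped onto $\N$ and the marks of a genuine schedule by an increasing bijection of $\Rpos$, built one interval after another. Such a bijection preserves truth. So $\Prop_k$ is expressed by a sentence over $(\Rpos,<)$, which is decidable by (F2).
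\end{proof}

\section{Appendix for Section~\ref{sec:lower}}

We prove the first three assertions of Theorem~\ref{thm:lower}. The last one follows, since a number between $\opt(\varphi_x)$ and $\opt(\varphi_x)+2$ exceeds $K+2$ iff the machine halts on $x$.

\subsection{The formula}
A strictly positive next delay is expressed by $\bot\U_{(0,\infty)}\top$. Bit $j$ is the truth value of $\F_{[0,2]}\mathsf q_j$ at $\mathsf p_j$. Each active marker is the first position of its round that satisfies one of $5\ell$ formulas $\beta$, namely $\mathsf d_j\land\F_{[0,1]}\mathsf c_i$ or ``this is the last $\mathsf d_j$ of the round''. Restrict $\beta$ to the parity of round $n$. At letters of $X_{n-1}$ and $X_n$, the formulas $\F_{[0,c]}\beta$ and $\F_{[0,c)}\beta$, with $c=4$ and $c=1$ respectively, compare the shifted timestamp with that marker. These comparisons determine which slots are mixed. The whole condition is first-order definable from the order of positions, the letters and the truth values of these formulas. By (F3) we obtain $\varphi_x$.

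\subsection{The machine does not halt}
We first show that every well-shaped word has a faulty slot. Suppose that round $n\ge2$ has none. Let $i(s)$ count the letters of $X_{n-1}$ up to time $s-4$, and $j(s)$ those of $X_n$ up to time $s-1$. The difference $i-j$ starts at $0$ and changes by at most $1$ at a time. By the tags, a difference of $\pm2$ gives a clash. So $|i-j|\le1$ throughout. At a time when $\min(i,j)=k$, the tags and the absence of a clash force the $k$-th symbols of the two tracks to agree. Thus one track is a prefix of the other, and by the end symbols they are equal. If this held for all $n\ge2$, the word would describe a halting computation.

We now describe a system of width $K$. It checks the shape without storing dates. It can determine bit $j$ by storing the time of $\mathsf p_j$ until $\mathsf q_j$. It guesses a slot $\xi$ of some round $n$, and one of two modes.

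\subparagraph*{First mode.}
The system checks that $\xi$ is faulty, by guessing a point of $A_\xi\cap B_\xi$ and keeping it from the start of $X_{n-1}$ to the end of $X_n$. It checks that all padding bits outside $\xi$ are $1$. It also checks the chain condition. If one of $z_k,y_{k+1}$ is known, the two admissible values of the other are consecutive, so one digit suffices to verify their constraint. In rounds $k<n$ the system determines $y_k$ and one digit of $z_k$. In rounds $k>n$ it determines $z_k$ and one digit of $y_k$. In round $n$ it determines all four digits.

The number of dates is at most $(4e-3)+12$ in round $n$, at most $1+(4e-1)+9$ in round $n-1$, and at most $4e+9$ elsewhere. All three numbers equal $K$. An accepted word satisfies (i) if the bits of $\xi$ are all $1$, and (ii) otherwise. Every well-shaped word that satisfies (i) is accepted, since it has a faulty slot.

\subparagraph*{Second mode.}
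The system checks (ii) directly. It determines all padding bits. It guesses a point of $A_\xi$, a point of $B_\xi$ and the timestamps of $\mathsf c_1,\dots,\mathsf c_4$ in round $n$. It can then recognise the active markers and check that none of them separates the two points. This takes $4e+6\le K$ dates.

\subsection{The machine halts}
Choose disjoint open intervals $Z_0<Z_1<\dots<Z_b$ in $(0,1)$. We write a halting computation as a word $w$ in which round $n$ occupies three rows.
\begin{itemize}
\item Row $3n-3$ contains $X_n$, at columns in $Z_0$ that do not depend on $n$, and each $\mathsf p_j$, at a column in $Z_j$. The columns of $X_n$ cut $Z_0$ into \emph{segments}.
\item Row $3n-2$ contains $5\ell$ markers in the interior of each segment.
\item Row $3n-1$ contains $\mathsf c_1,\dots,\mathsf c_4$, at columns in $Z_0$ to the left of all markers, and each $\mathsf q_j$, exactly $2$ time units after $\mathsf p_j$.
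\end{itemize}
All bits are $1$, so $w$ satisfies (i). For a slot $\xi$, we regard $A_\xi$ and $B_\xi$ as unions of segments, the two outer segments being extended to infinity. Adjacent segments have distinct values that do not clash. So no two segments of $A_\xi$ are adjacent, and none is equal or adjacent to a segment of $B_\xi$.

Suppose that a system of width at most $K+2$ has language $L(\varphi_x)$, and fix an accepting run on $w$. The \emph{checkpoints} of round $n$ are the time $3n-2$ and the timestamps of its markers. For a checkpoint $\theta$, let $C(\theta)$ be the set of columns stored after all steps at times up to $\theta$. A \emph{distortion} at $\theta$ applies, to all later steps, a timed automorphism that fixes $\theta$ and $C(\theta)$ pointwise. This is a deformation. So if we apply finitely many distortions, from the latest to the earliest, the word remains in $L(\varphi_x)$.

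Each distortion below moves the columns of only one $Z_j$. Distortions for different $j$ therefore have independent effects. Whether the distance between two letters exceeds a given integer is affected only by the distortions between them.

Call bit $j$ of a round \emph{read} if $C(\theta)$ meets $Z_j$ at every checkpoint $\theta$ of the round. Distortions can turn any set of unread bits to $0$, leaving the other bits and the columns in $Z_0$ unchanged.

\subparagraph*{Some round reads all twelve bits of its digits.}
Keep all padding bits at $1$. The chain condition must survive every change of unread bits. So all bits of $y_1$ and $z_m$ are read. If both $z_n$ and $y_{n+1}$ had an unread bit, each could independently take two consecutive values. Their difference would take three values, which is impossible. Now fix $n$ to be the last round in which all bits of $y_n$ are read. Then all bits of $z_n$ are read too.

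If all padding bits of round $n$ were read, the run would store $4e+12=K+3$ columns. So some are unread. Turn all unread padding bits of the word to $0$. By (ii), they belong to a single slot $\xi$, and \emph{$\xi$ stays mixed under all distortions in $Z_0$}. We refute this in both possible cases.

\subparagraph*{Case 1: $\xi=(n+1,\gamma,\gamma')$.}
Round $n$ has $K+2$ read bits, so $C(3n-2)$ misses $Z_0$. A distortion at time $3n-2$ can thus move $X_n$ freely within $Z_0$, relative to round $n+1$. The first and last markers of round $n+1$ are active. Let $v\ne v'$ be the values on the first and the last segment. If we move all letters of $X_n$ to the left of the first marker, then $\xi$ can be mixed only if $\gamma'=v$ or $\gamma=v'$. If we move them to the right of the last marker, it can be mixed only if $\gamma'=v'$ or $\gamma=v$. Since $\gamma\ne\gamma'$, one of these two conditions fails.

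\subparagraph*{Case 2: $\xi$ is a slot of round $n$.}
Round $n$ has at least $K$ read bits. So at each of its checkpoints, at most two stored columns lie in $Z_0$. From now on we consider only columns in $Z_0$. Let $x_1<x_2<\cdots$ be the columns of the markers of round $n$, and $\theta_1<\theta_2<\cdots$ their timestamps. Let $i$ be least such that $C(\theta_i)$ has a column to the left of $x_i$. If there is none, let $i$ be the index of the last marker. We use four distortions:
\begin{itemize}
\item $\sigma_0$, at the first checkpoint of round $n-1$. It has to fix at most $K+2$ columns.
\item $\sigma_1$, at time $3n-2$, moving only columns to the left of $x_i$. It has to fix at most two of them.
\item $\sigma_2$, at $\theta_{i-1}$, moving only columns to the left of $x_{i-1}$. By the choice of $i$, it has to fix none of them. We omit it if $i=1$.
\item $\sigma_3$, at $\theta_i$, moving only columns to the right of $x_i$. We omit it if $x_i$ is the last marker. Otherwise it has to fix at most one of these columns.
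\end{itemize}
Relative to $X_n$, the set $B_\xi$ stays in place, $A_\xi$ is moved by $\sigma_0^{-1}$, and the markers are moved by $\sigma_1\sigma_3$. Relative to the markers, the letters $\mathsf c_1,\dots,\mathsf c_4$ are moved by $\sigma_2$.

Cut $Z_0$ at $x_i$ and at the at most three columns listed for $\sigma_1$ and $\sigma_3$. This gives at most five open \emph{parts}: at most three to the left of $x_i$ and at most two to its right. Within each part, $\sigma_1\sigma_3$ can move the markers freely. Call a part \emph{large} if it contains at least $\ell$ markers. Every segment meets a large part, because it contains $5\ell>5(\ell-1)+4$ markers.

\emph{Choice of $\sigma_2$.} A letter $\mathsf c_j$ whose column is just before a marker activates $\ell$ consecutive markers, starting with that one, as far as they exist. Put one such letter before the first marker of each large part to the left of $x_i$, and one just before $x_{i-1}$. If $i=1$, they all stay before $x_1$. The last $\ell$ markers are always active. So every large part now contains at least $\ell-2=4K+14$ active markers.

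\emph{Choice of $\sigma_0$.} The endpoints of $Z_0$ and the columns that $\sigma_0$ has to fix are at most $K+4$ points. Each of them lies in the closure of at most one segment of $A_\xi$, and we leave these segments in place. Between two consecutive such points, we squeeze all remaining segments of $A_\xi$ into one of them. Then $\sigma_0^{-1}(A_\xi)$ is contained in at most $2K+7$ segments of $A_\xi$.

\emph{Choice of $\sigma_1$ and $\sigma_3$.} These segments have at most $4K+14$ neighbouring segments, and each neighbour meets a large part. So we can move an active marker into the interior of every neighbour. Neither these segments nor their neighbours meet $B_\xi$. Hence the active markers separate $\sigma_0^{-1}(A_\xi)$ from $B_\xi$, and $\xi$ is not mixed.

\smallskip
Both cases are contradictory, so $\opt(\varphi_x)\ge K+3$. \qed

\end{document}
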